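\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,mathtools}
\Crefname{observation}{Observation}{Observations}

\newcommand{\ecap}{\mathit{cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\coloneqq}
\newcommand{\band}{\mathcal{B}}
\newcommand{\MMCFS}{\textsf{MMCFS}}

\title{Traffic-Oblivious Network Design Beyond Subgraphs:
Universality and Sparsification of Directed Multi-Commodity Flows}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Universality and Sparsification of Directed Multi-Commodity Flows}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Network flows}
\keywords{Multi-commodity flow, Digraphs, Flow sparsifier, Demand polytope}

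\begin{document}
\maketitle

\begin{abstract}
We ask how small a network can be if it has to stand in for a given directed
network~$G$ with $k$~commodities, whatever the traffic. A \emph{flow
sparsifier of quality~$q$} routes all traffic that $G$ routes, and $G$ routes
all traffic of the sparsifier once it is scaled by the retention ratio~$1/q$.

We first characterize the sets of routable traffic of directed networks: they
are exactly the feasible regions of packing linear programs with rational
coefficients. Our main result is a succinct version of this universality. Every
network has a sparsifier of quality~$1+\eps$ with
$(2kR/\eps)^{O(k^2\log(2k/\eps))}$ vertices, where $R$ is the ratio between the
largest and the smallest maximum flow value of a commodity. Both the
exponential dependence on~$k$ and the polynomial dependence on~$R$ are
necessary. Quality~$q$ can require $2^{\Omega(k/q^2)}$ vertices even if $R=1$,
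and a size bound in terms of~$k$ alone exists if and only if $q\geq k$. For
undirected and bidirected inputs we remove the dependence on~$R$ and obtain
directed sparsifiers whose size is singly exponential in~$k$.
\end{abstract}

\section{Introduction}

We study traffic-oblivious network design with a free choice of topology: given
a directed flow network~$G$ and a retention ratio~$\alpha$, build a small
network that carries the $\alpha$-fraction of any traffic routable in~$G$, and
that never carries more than $G$ does.

Chimani and Ilsen~\cite{CI25} introduced the subgraph version of this task,
\textsf{Minimum Multi-Commodity Flow Subgraph} (\MMCFS), to model the
deactivation of backbone links during quiet hours. Their results rest on a
structural theorem: when traffic may arise between all vertices, a single
``hardest'' traffic matrix represents all routable ones. That matrix has a
demand for every edge. If traffic arises only between a few designated
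terminals, such as the routers at the border of a backbone, it is no longer
admissible. On the other hand, one may then hope to replace~$G$ by a network
whose size depends only on the number of terminals.

This raises two questions. Which structure does the routable traffic of a
directed network have in general? And how large must a network be in order to
reproduce it? For undirected networks, the second question is the subject of
the theory of flow sparsifiers~\cite{LM10,Chu12,AGK14,KM23,CT24}. We are not
aware of an earlier answer to either question for digraphs.

We now fix the notation. A \emph{network}~$G$ is a digraph~$(V,E)$ with positive
real capacities~$\ecap$ and $k$~\emph{commodities} $(s_1,t_1),\dots,(s_k,t_k)$,
$s_i\neq t_i$. A traffic vector $T\in\R^k_{\geq0}$ is \emph{routable} if there
are $s_i$-$t_i$-flows of values~$T_i$ whose sum respects the capacities. The
routable vectors form the \emph{demand polytope}~$P(G)$, which is convex and
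down-closed in~$\R^k_{\geq 0}$. In an \emph{undirected} network, both directions
of a link share one capacity. In a \emph{bidirected} network, every edge has a
reverse edge of equal capacity. By LP duality~\cite{Iri71,OK71}, $T\geq0$ is
routable if and only if
\begin{equation}\label{eq:duality}
  \sum_{i=1}^k T_i\,\dist_\ell(s_i,t_i)\;\leq\;\ecap\cdot\ell
  \be\sum_{e\in E}\ecap(e)\,\ell(e)
  \qquad\text{for all lengths }\ell\colon E\to\R_{\geq0}.
\end{equation}
We write $\lambda_i$ for the maximum flow value of commodity~$i$ alone.
Commodities with $\lambda_i=0$ can be ignored, so we assume $\lambda_i>0$
throughout. The \emph{spread} of~$G$ is $R\be\max_i\lambda_i/\min_i\lambda_i$.

A \emph{sparsifier of quality~$q$} for~$G$ is a directed network~$H$ with
$k$~commodities on $2k$~distinct terminals such that
\[
  P(G)\;\subseteq\;P(H)\;\subseteq\;q\cdot P(G).
\]
Its \emph{size} is its number of vertices. Multiplying the capacities of~$H$ by
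$\alpha=1/q$ gives the network asked for above. Logarithms are binary.

\subparagraph{Our contribution.}
After reviewing related work in \Cref{sec:relwork}, we answer the first question
in \Cref{sec:structural}. The demand polytopes of directed networks are exactly
the bounded feasible regions of packing LPs with rational coefficients and
positive right-hand sides (\Cref{th:universal}). No auxiliary commodities are
needed. Thus the terminal traffic of a digraph has no structure beyond
convexity, monotonicity and rational slopes.

\Cref{sec:lower} derives lower bounds. For $q<k$, no function of~$k$ bounds the
size of sparsifiers, whereas $q=k$ is trivial. When all pairs of
$\tau$~terminals have to be preserved, the threshold is~$\Theta(\tau)$. This
answers the directed form of a question of Andoni, Gupta, and
Krauthgamer~\cite{AGK14} in the negative. Even for spread~$1$, quality~$q$ can
require size~$2^{\Omega(k/q^2)}$.

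Our main result, in \Cref{sec:approx}, shows that the spread is the only
obstacle to singly exponential size. Every network has a sparsifier of
quality~$1+\eps$ and size
\[
  (2kR/\eps)^{O(k^2\log(2k/\eps))},
\]
computable in time polynomial in this bound and the input size
(\Cref{th:main}). Approximating $P(G)$ takes exponentially many inequalities in
general, and the construction behind \Cref{th:universal} is exponential in their
number. The main step is a hierarchical construction that saves this second
exponential. For undirected and bidirected inputs, we obtain size
$(2k/\eps)^{O(k^3\log(2k/\eps))}$ regardless of the capacities
(\Cref{th:undirected}).

These upper bounds have a definite scope. Our sparsifiers are directed, they are
not subgraphs, and they preserve the $k$~listed commodities. The list may
consist of all pairs of a terminal set, but each commodity then gets its own two
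terminals in~$H$. The lower bounds hold in the more demanding all-pairs model as
well.

\section{Related Work}\label{sec:relwork}

Chimani and Ilsen~\cite{CI25} give a $\max(1/\alpha,2)$-approximation for
\MMCFS{}, and Ilsen et al.~\cite{IOAC26} study traffic-oblivious link
deactivation from the perspective of traffic engineering. For arbitrary
polytopes of traffic in digraphs, static routing loses a factor
$\Theta(\sqrt k)$ against dynamic routing in the worst case~\cite{ACFKR04,ABL22}.

Flow sparsifiers have mostly been studied for undirected networks and all pairs
of $\tau$~terminals. Without additional vertices, quality
$O(\log\tau/\log\log\tau)$ is achievable~\cite{LM10}. Chuzhoy~\cite{Chu12}
obtains constant quality with a size that depends on the capacity at the
terminals. Andoni, Gupta, and Krauthgamer~\cite{AGK14} ask for quality~$1+\eps$,
or just constant quality, with a size depending only on $\tau$ and~$\eps$. They
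achieve this for quasi-bipartite networks. For general networks they give a
\emph{sketch}, namely a data structure that stores a discretization of the
demand polytope. \Cref{th:net} is a dual version of this discretization, and our
main result turns it into an actual network. Krauthgamer and
Mosenzon~\cite{KM23} show that exact sparsifiers need unbounded size already for
six terminals. Their argument makes one commodity cross a bottleneck many times
while another crosses it once, and \Cref{th:spread} uses the same kind of
trade-off. Chen and Tan~\cite{CT24} rule out bounded size at quality~$1+\eps$ for
sparsifiers obtained by contraction; see also~\cite{CTY26}.

Multi-commodity flows are known to be universal in a different sense.
Itai~\cite{Ita78} reduces linear programming to two-commodity flow; see
also~\cite{DO06,DKZ22}. Such reductions use flows that must saturate certain
edges exactly. They describe a section of a polytope of flows, and the encoding
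is lost when the traffic is scaled by a retention ratio. We prescribe the
\emph{whole} demand polytope, which is what makes our representation stable
under approximation.

Two simple bounds serve as benchmarks for what follows.

\begin{observation}\label{th:trivial}
  Every network has a sparsifier of quality~$k$ and size~$2k$.
\end{observation}
\begin{proof}
  Take $k$ disjoint edges with capacities~$\lambda_i$. Their demand polytope is
  the box $\prod_i[0,\lambda_i]$. It contains~$P(G)$ and, by convexity, is
  contained in~$k\cdot P(G)$.
\end{proof}

An \emph{all-pairs sparsifier} contains the $\tau$~terminals of~$G$ themselves
and satisfies the two inclusions for the commodities formed by all ordered pairs
of them. The next bound combines the mimicking networks of Hagerup et
al.~\cite{HKNR98} with the splicing argument of~\cite{AGK14}.

\begin{observation}\label{th:allpairs}
  Every directed network with $\tau$~terminals has an all-pairs sparsifier of
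  quality~$\tau$ and size at most~$\tau\cdot(2^{2^{\tau-1}}+1)$.
\end{observation}
\begin{proof}
  For each terminal~$s$ and each nonempty set~$U$ of other terminals, fix a
  minimum directed cut from~$s$ to~$U$. Obtain $G_s$ from~$G$ by merging vertices
  that lie on the same side of all cuts fixed for~$s$. Let $H$ consist of the
  terminals and disjoint copies of the~$G_s$. Add an edge from~$s$ to its image
  in~$G_s$ and, for $t\neq s$, an edge from the image of~$t$ in~$G_s$ to~$t$, all
  with sufficiently large capacity. Traffic routable in~$G$ is routable in~$H$,
  using $G_s$ for the flow that starts at~$s$.

  Conversely, split the paths of a flow in~$H$ at the terminals. The pieces that
  start at~$s$ run through~$G_s$, so their demands satisfy all cut conditions
  of~$G$. By the max-flow min-cut theorem, they can be routed together in~$G$.
  Doing so for all~$s$ exceeds the capacities by a factor of at most~$\tau$.
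  Concatenating the rerouted pieces restores the original traffic.
\end{proof}

\section{Structural Results}\label{sec:structural}

A \emph{packing system}~$(a,b)$ consists of a finite set~$Y$ of constraints,
integers $a_{y,i}\geq0$, and reals $b_y>0$, for $y\in Y$ and $i\in\{1,\dots,k\}$.
We require each column $a_i\be(a_{y,i})_{y\in Y}$ to be nonzero, and we set
\[
  P(a,b)\be\Big\{T\in\R^k_{\geq0}\;\Big|\;
  \sum\nolimits_i a_{y,i}T_i\leq b_y\ \text{ for all }y\in Y\Big\}.
\]
To realize this polytope, one would like to create an edge of capacity~$b_y$ for
each constraint and send commodity~$i$ over it $a_{y,i}$~times. This fails
because flow can change to the route of another commodity at a shared edge and
thereby skip constraints.

We therefore split each such edge into many copies. Each copy is labeled with a
\emph{position} in~$\Z^Y$ for every commodity, which records how often that
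commodity has passed each constraint. While one commodity travels, all others
\emph{rest}, so that changing routes yields no progress. The capacity of the
copies is shared perfectly if a traveling commodity is statistically
indistinguishable from a resting one. The following definition makes this
precise. We write $e_y\in\Z^Y$ for a unit vector, $[\,\cdot\,]$ for the indicator
of a statement, and $u^+\be\max(u,0)$.

\begin{definition}\label{def:schedule}
  A \emph{schedule} for~$(a,b)$ specifies, for each commodity~$i$, two random
  objects with finitely many outcomes:
  \begin{itemize}
    \item an \emph{itinerary}, which is a nonempty sequence of \emph{steps}
      $(y_1,x_1),\dots,(y_N,x_N)\in Y\times\Z^Y$;
    \item a family $(X_i(y))_{y\in Y}$ of \emph{rest positions} in~$\Z^Y$.
  \end{itemize}
  It has \emph{overhead}~$\eta$ and \emph{drift}~$\delta$ if the following holds
  for every commodity~$i$.
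  \begin{description}
    \item[(S1)] Every itinerary of~$i$ satisfies $x_1\leq0$,
      $x_{n+1}\leq x_n+e_{y_n}$ for $n<N$, and $x_N+e_{y_N}\geq a_i$.
    \item[(S2)] For all $(y,x)$, the expected number of steps of~$i$ equal
      to~$(y,x)$ is at most $(1+\eta)\,a_{y,i}\Pr[X_i(y)=x]$.
    \item[(S3)] Let $y_1,\dots,y_N$ be the constraints along any itinerary of a
      commodity~$j\neq i$. For every outcome of~$X_i$ and every $z\in Y$,
      \[
        \sum_{n<N}\big(X_i(y_{n+1})_z-X_i(y_n)_z-[y_n=z]\big)^+\leq\delta.
      \]
  \end{description}
\end{definition}

\begin{lemma}\label{th:realization}
  Given a schedule with overhead~$\eta$ and drift~$\delta$, there is a
  network~$H$ with $2k$ distinct terminals and
  $2k+2\sum_y\prod_i|\supp X_i(y)|$ vertices such that $P(a,b)\subseteq P(H)$ and
  every $T\in P(H)$ satisfies
  \[
    \sum_i a_{z,i}T_i\;\leq\;(1+\eta)\,b_z+k\delta\sum_j\mu_j
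    \qquad\text{for all }z\in Y.
  \]
  Here, $\mu_j\be\max\{T_j\mid T\in P(a,b)\}$.
\end{lemma}
\begin{proof}
  A \emph{junction} is a tuple $J=(y,x^1,\dots,x^k)$ with $y\in Y$ and
  $x^i\in\supp X_i(y)$ for all~$i$. Besides the terminals, $H$ has two vertices
  $J^-,J^+$ per junction. They are joined by an edge $J^-J^+$ of capacity
  \[
    (1+\eta)\,b_y\prod_{i=1}^k\Pr[X_i(y)=x^i].
  \]
  We define a random \emph{route} for commodity~$j$. Draw an itinerary
  $(y_n,x_n)_{n\leq N}$ of~$j$ and the rest positions of all $i\neq j$, all
  independently. Let $J_n$ be the junction with constraint~$y_n$, with $x^j=x_n$,
  and with $x^i=X_i(y_n)$ for $i\neq j$. It exists by~(S2). The route is the walk
  \[
    s_j,\ J_1^-,\ J_1^+,\ J_2^-,\ J_2^+,\ \dots,\ J_N^-,\ J_N^+,\ t_j.
  \]
  Its edges other than the $J_n^-J_n^+$ are called \emph{connectors}. We add
  to~$H$ every connector that occurs with positive probability. Its capacity is
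  $\sum_j\mu_j\cdot(\text{expected number of traversals by the route of }j)$.

  Let $T\in P(a,b)$, and send $T_j$ units along the random route of each~$j$. The
  connectors can carry this flow because $T_j\leq\mu_j$. By~(S2) and
  independence, the load of~$J^-J^+$ is at most
  \[
    \sum_j T_j\,(1+\eta)\,a_{y,j}\prod_{i=1}^k\Pr[X_i(y)=x^i].
  \]
  This is within its capacity, since $\sum_ja_{y,j}T_j\leq b_y$. Hence
  $T\in P(H)$.

  For the other direction, fix $z\in Y$. For each commodity~$i$ and each junction
  $J=(y,x^1,\dots,x^k)$, define the potentials
  \[
    \phi_i(J^-)\be x^i_z,\qquad \phi_i(J^+)\be x^i_z+[y=z].
  \]
  Give $J^-J^+$ the length~$[y=z]$. Give a connector~$uv$ between non-terminals
  the length $\sum_i(\phi_i(v)-\phi_i(u))^+$, and all other connectors length~$0$.
  Along an edge between non-terminals, no $\phi_i$ increases by more than the
  length of that edge.

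  Sources have no incoming edges and sinks have no outgoing edges, so an
  $s_i$-$t_i$-path contains no other terminal. By~(S1), its second vertex has
  $\phi_i\leq0$ and its penultimate vertex has $\phi_i\geq a_{z,i}$. Thus
  $\dist_\ell(s_i,t_i)\geq a_{z,i}$.

  The junction edges contribute exactly $(1+\eta)b_z$ to $\ecap\cdot\ell$. The
  connectors on any route of~$j$ have total length at most~$k\delta$: the terms
  with $i=j$ vanish by~(S1), and each $i\neq j$ contributes at most~$\delta$
  by~(S3). So the connectors contribute at most $k\delta\sum_j\mu_j$, and
  \eqref{eq:duality} gives the claim.
\end{proof}

A perfect schedule is obtained by visiting the constraints in random order. The
distributional identity behind it is the one familiar from the Shapley
value~\cite{Sha53,Owe72}.

\begin{theorem}\label{th:universal}
  A set $P\subseteq\R^k$ is the demand polytope of a directed network if and
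  only if $P=P(a,b)$ for a packing system~$(a,b)$. The network can be chosen with
  $2k$~distinct terminals.
\end{theorem}
\begin{proof}
  Let $G$ be a network. Consider the pairs $(\ell,d)\geq0$ for which every
  $s_i$-$t_i$-path has $\ell$-length at least~$d_i$. They form a rational
  polyhedral cone, which is generated by finitely many integral vectors.
  By~\eqref{eq:duality}, $P(G)$ is described by $T\geq0$ and the inequalities
  $d\cdot T\leq\ecap\cdot\ell$ for the generators with $d\neq0$. The right-hand
  sides are positive because all $\lambda_i>0$. Every column is nonzero because
  $P(G)$ is bounded.

  Conversely, let $(a,b)$ be given. By \Cref{th:realization}, it suffices to find
  a schedule with $\eta=\delta=0$. Fix a commodity~$i$, and create $a_{y,i}$
  \emph{tokens} of type~$y$ for every $y\in Y$. Identify a set of tokens with the
  vector in~$\Z^Y$ that counts its tokens by type.

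  For the itinerary, give each token an independent uniform time in~$[0,1]$, and
  go through the tokens in order of time. A token of type~$y$ yields the step
  $(y,x)$, where $x$ is the set of earlier tokens. Then~(S1) holds with equality.

  For the rest positions, draw $\theta\in[0,1]$ uniformly, and put each token
  into a set~$X$ independently with probability~$\theta$. Distinguish one token
  of each type that has tokens. Let $X_i(y)$ be $X$ without the distinguished
  token of type~$y$, if there is one. For all $y,y'$, we have
  $X_i(y')\leq X\leq X_i(y)+e_y$. This gives~(S3) with $\delta=0$.

  Finally, consider a token of type~$y$. Its time~$\theta$ is uniform, and
  conditioned on~$\theta$, each other token is earlier independently with
  probability~$\theta$. So the position of its step is distributed as~$X_i(y)$.
  Summing over the $a_{y,i}$ tokens of type~$y$ gives~(S2) with $\eta=0$.
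\end{proof}

In particular, commodities of vastly different magnitudes can compete with each
other in a digraph. In undirected and bidirected networks, they cannot:

\begin{lemma}\label{th:scales}
  Let $G$ be undirected or bidirected, and let $\gamma>1$. Suppose that the
  commodities are partitioned into classes $I_1,\dots,I_r$ with
  $\lambda_i\geq\gamma^2\lambda_j$ whenever $i$ is in an earlier class than~$j$.
  If the restriction of~$T$ to each single class is routable, then
  $T\in(1+10k^2/\gamma)\cdot P(G)$.
\end{lemma}
\begin{proof}
  We apply~\eqref{eq:duality}. If $\ecap\cdot\ell=0$, all commodities have
  distance~$0$. So let $\ecap\cdot\ell=1$, which implies
  $\dist_\ell(s_i,t_i)\leq1/\lambda_i$. For each link, let $\bar\ell$ be the
  larger of its lengths in the two directions. Then $\ecap\cdot\bar\ell\leq2$.

  View each link as a segment of length~$\bar\ell$, and let $h$ be the
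  $\bar\ell$-distance of a point from the set of terminals. Put $d_0\be0$ and
  $d_p\be\gamma/\min_{i\in I_p}\lambda_i$ for $p\geq 1$. Subdivide the links at
  the points where $h$ equals some~$d_p$, splitting $\ell$ proportionally. This
  changes neither routability, nor the distances between terminals, nor
  $\ecap\cdot\ell$. \emph{Layer~$p$} consists of the links of positive
  $\bar\ell$-length in whose interior $d_{p-1}<h<d_p$. Let $\ell_p$ be the
  restriction of~$\ell$ to layer~$p$.

  Fix~$p$, and route the traffic of~$I_p$ along paths. The paths of
  $\bar\ell$-length more than~$d_p$ carry at most $2/d_p$ units in total, and
  their ends have distance at most~$d_p/\gamma$. They contribute at most
  $2/\gamma$ to $\sum_{i\in I_p}T_i\dist_\ell(s_i,t_i)$.

  Any other path~$W$ uses only links of length zero and links of layers at
  most~$p$. We claim that its ends have distance at most $\ell_p(W)+8kd_{p-1}$.
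  Group the vertices with $h\leq d_{p-1}$ by a nearest terminal. There are at
  most $2k$ groups, each of diameter at most~$2d_{p-1}$. A link of a layer
  below~$p$ has length at most~$2d_{p-1}$, and both of its ends lie in groups.
  Now follow~$W$. On reaching a group, jump to the last vertex of~$W$ in that
  group, and continue along~$W$. Each group causes at most one jump, followed by
  at most one link of a lower layer. This proves the claim.

  We have $T_i\,d_{p-1}\leq\lambda_i\,d_{p-1}\leq1/\gamma$ for $i\in I_p$. Hence
  \[
    \sum_{i\in I_p}T_i\dist_\ell(s_i,t_i)
    \;\leq\;\ecap\cdot\ell_p+\frac{2+8k\,|I_p|}{\gamma}.
  \]
  The layers are disjoint, so the sum over~$p$ is at most $1+10k^2/\gamma$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

By \Cref{th:universal}, a hard instance can be specified by its polytope alone.
We first show that the size of a sparsifier has to grow polynomially with the
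spread.

\begin{theorem}\label{th:spread}
  Let $2\leq r\leq k$ and $\Gamma\geq2$ be integers, and let $1\leq q<r$. There
  is a directed network with $k$~commodities and spread $R=\Gamma^{r-1}$ for
  which every sparsifier of quality~$q$ has size at least
  $\sqrt{(\Gamma-1)(1-q/r)}$.
\end{theorem}
\begin{proof}
  Put $\lambda_i\be\Gamma^{i-1}$ for $i\leq r$. By \Cref{th:universal}, there is
  a network whose demand polytope is given by $T\geq0$, $T_i\leq1$ for $i>r$, and
  $\sum_{i\leq r}T_i/\lambda_i\leq1$. Let $H$ be a sparsifier of quality~$q$ with
  $m$~edges. After merging parallel edges, its size is at least~$\sqrt m$. We may
  assume $m<\Gamma-1$, as we are done otherwise.

  We route $T_i\be\lambda_i\,(1-\frac{m}{\Gamma-1})$ in~$H$ for $i=1,\dots,r$ in
  this order, each time by an acyclic flow in the remaining capacities. When
  commodity~$i$ is treated, each edge carries at most
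  $\sum_{j<i}\lambda_j\leq\lambda_i/(\Gamma-1)$. Since $H$ can route $\lambda_i$
  units of commodity~$i$ alone, every $s_i$-$t_i$-cut has capacity at
  least~$\lambda_i$. Its remaining capacity is thus at least~$T_i$, and the flow
  exists.

  The quality bound now gives $r\,(1-\frac{m}{\Gamma-1})\leq q$, that is,
  $m\geq(\Gamma-1)(1-q/r)$.
\end{proof}

An all-pairs sparsifier for a network with $2k$ distinct terminals is in
particular a sparsifier for its $k$~commodities. Taking $r=k$ and
$\Gamma\to\infty$, and comparing with \Cref{th:trivial,th:allpairs}, we get:

\begin{corollary}\label{th:threshold}
  Directed networks with $k$~commodities have sparsifiers of quality~$q$ and of
  size bounded in~$k$ if and only if $q\geq k$. All-pairs sparsifiers of size
  bounded in the number~$\tau$ of terminals exist for $q\geq\tau$, and do not
  exist in general for $q<\lfloor\tau/2\rfloor$.
\end{corollary}

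Bounding the spread does not lead to polynomial size, even for quality
$k^{1/2-\eps}$. The proof is a counting argument.

\begin{theorem}\label{th:counting}
  For all $k$ and $q\geq1$, there is a directed network with $k$~commodities and
  spread~$1$ for which every sparsifier of quality~$q$ has size
  $2^{\Omega(k/q^2)}$.
\end{theorem}
\begin{proof}
  Let $t\be\lceil q\rceil+2\leq4q$ and $s\be\lfloor k/(8t)\rfloor$. If $s<t$, then
  $k=O(q^2)$, and the trivial bound~$2$ suffices. So let $s\geq t$.

  Take $s$ disjoint blocks of $8t$ commodities each, and consider the sets that
  contain one commodity from every block. Put $u\be\lfloor s/t\rfloor+1$. A
  random such set shares at least~$u$ elements with a fixed one with probability
  at most
  \[
    \binom su(8t)^{-u}\leq(\mathrm{e}/8)^u\leq2^{-s/t}.
  \]
  Choosing greedily, we obtain a family~$\mathcal F$ of at least $2^{s/t}$ such
  sets whose pairwise intersections have size at most~$s/t$. For each
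  $\mathcal A\subseteq\mathcal F$, the polytope
  \[
    P_{\mathcal A}\be\Big\{T\in[0,1]^k\;\Big|\;
    \sum\nolimits_{i\in I}T_i\leq1\ \text{ for all }I\in\mathcal A\Big\}
  \]
  belongs to a network of spread~$1$, by \Cref{th:universal}. Suppose that all
  these networks have sparsifiers~$H_{\mathcal A}$ of quality~$q$ on the same
  $n\geq2k$ labeled vertices, with the same terminals and without parallel edges.

  Routable traffic has total value at most~$kq$, so truncating the capacities
  at~$kq$ changes nothing. Then round each capacity up to a multiple of~$n^{-2}$,
  which yields~$H'_{\mathcal A}$. A flow in~$H'_{\mathcal A}$ becomes feasible
  in~$H_{\mathcal A}$ after deleting path flows of total value at most~$1$. All
  nonnegative vectors of total value at most~$1$ lie in~$P_{\mathcal A}$. Hence
  \[
    P_{\mathcal A}\subseteq P(H'_{\mathcal A})\subseteq(q+1)\,P_{\mathcal A}.
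  \]

  Let $I\in\mathcal A\setminus\mathcal A'$, and let $T$ have value $t/s$ on~$I$
  and $0$ elsewhere. Then $T\in P_{\mathcal A'}$. However,
  $T\notin(q+1)P_{\mathcal A}$, as its sum over~$I$ is $t>q+1$. So the
  $2^{|\mathcal F|}$ networks~$H'_{\mathcal A}$ are pairwise distinct. Since
  $q\leq k\leq n/2$, each vertex pair has at most~$n^4$ possible capacities. Thus
  $2^{|\mathcal F|}\leq n^{4n^2}$, and so $n^5\geq|\mathcal F|\geq2^{s/t}$.
  Finally, $s/t=\Omega(k/q^2)$.
\end{proof}

\section{Schedule-based Approximation}\label{sec:approx}

To sparsify a network, we discard everything but an approximation of its demand
polytope, and then realize that polytope. The first part is a routine
discretization in the spirit of~\cite{AGK14}.

\begin{lemma}\label{th:net}
  Let $G$ be a directed or undirected network with spread~$R$, and let $Q$ be a
  positive integer. There is a packing system with $Q^k$ constraints and with
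  coefficients in $\{1,\dots,Q\lceil R\rceil\}$ such that
  $P(G)\subseteq P(a,b)\subseteq(1+2k/Q)\,P(G)$.
\end{lemma}
\begin{proof}
  Let $\lambda\be\max_i\lambda_i$ and $w_i\be\lceil\lambda/\lambda_i\rceil$, so
  that $\lambda\leq w_i\lambda_i\leq2\lambda$. For $c\in\R^k_{\geq0}$, let
  $g(c)\be\max\{c\cdot T\mid T\in P(G)\}$. For $y\in Y\be\{1,\dots,Q\}^k$, put
  $a_{y,i}\be y_iw_i$ and $b_y\be g(a_{y,1},\dots,a_{y,k})$. Clearly
  $P(G)\subseteq P(a,b)$.

  Take any nonzero $c\geq0$, scaled such that $\max_ic_i/w_i=Q$. Then
  $g(c)\geq Q\lambda$. For $y_i\be\max(1,\lceil c_i/w_i\rceil)$, we have
  $c_i\leq a_{y,i}\leq c_i+w_i$. So every $T\in P(a,b)$ satisfies
  \[
    c\cdot T\leq b_y\leq g(c)+\sum\nolimits_iw_i\lambda_i\leq(1+2k/Q)\,g(c).
  \]
  As $P(G)$ is convex, compact and down-closed, this proves the second inclusion.
\end{proof}

In the schedule of \Cref{th:universal}, a position has to remember the progress
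in each constraint separately. Together with \Cref{th:net}, this gives a doubly
exponential network. It is tempting to advance all constraints in round-robin
order, so that a position is described by a round and a current constraint. But
then the rest positions would have to sweep along with the traveling commodity,
and the drift would be as large as the progress.

Our solution arranges the constraints as the leaves of a binary tree. At each
node, the itinerary alternates between the two subtrees in long runs, with a
random phase. A position records only two counters for each node on the path to
the current leaf. The random phase makes these counters look almost the same in
both subtrees, so a resting commodity can keep them fixed. It has to adjust only
when the traveling commodity changes subtrees. Such changes are rare because the
runs are long.

We begin with the walk used at a single node. Let $B\geq2$ be an integer,
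$U\be B^2$, and
\[
  \band\be\big\{(p[0],p[1])\in\Z^2\;\big|\;
  -B<p[1]<U+B,\ \ 0\leq p[0]-p[1]\leq B\big\}.
\]
The \emph{staircase with phase} $h\in\{-B+1,\dots,0\}$ starts at~$(h,h)$. It
repeats the following $B+1$ times: make a \emph{run} of $B$ unit moves in
direction~$0$, and then a run of $B$ unit moves in direction~$1$. The following
facts are immediate.
\begin{description}
  \item[(F1)] The staircase starts at a point $\leq(0,0)$ and ends at a point
    $\geq(U,U)$. It has $2(B+1)$ runs, and $B(B+1)$ moves in each direction.
  \item[(F2)] Its moves start at distinct points of~$\band$. If a move in
    direction~$c$ starts at~$p$, then $p[1-c]\equiv h\pmod B$.
  \item[(F3)] We have $|\band|\leq(B+1)^3$, and all coordinates of points
    of~$\band$ have absolute value at most~$2U$.
\end{description}

\begin{lemma}\label{th:hierarchical}
  Let $(a,b)$ be a packing system with $2^L$ constraints, $L\geq1$, and with
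  coefficients in $\{1,\dots,A\}$. Let $K\be U^L$. The equivalent system
  $(Ka,Kb)$ has a schedule with
  \[
    1+\eta=\Big(1+\frac1B\Big)^{3L},\qquad
    \delta=\frac{8LAK}{B}\Big(1+\frac1B\Big)^{L},\qquad
    |\supp X_i(y)|\leq A\,(B+1)^{3L}.
  \]
\end{lemma}
\begin{proof}
  Identify $Y$ with $\{0,1\}^L$, and write $y=(y[1],\dots,y[L])$. A \emph{node of
  height~$l$} is a set of constraints obtained by fixing the bits
  $l+1,\dots,L$. For $l\geq1$, its two \emph{children} are distinguished by
  bit~$l$. Let $m(y,z)$ be the largest index at which $y$ and~$z$ differ, with
  $m(y,y)\be0$. We describe the schedule of one commodity~$i$ and abbreviate
  $a_y\be a_{y,i}$.

  \medskip\noindent\emph{Positions.}
  For $\rho=(\rho_1,\dots,\rho_L)\in\band^L$ and $1\leq m\leq L$, let
  \[
    S_m(z)\be\sum_{l=m}^L\rho_l\big[z[l]\big]\,U^{l-1}.
  \]
  For $y\in Y$ and $\sigma\in\{0,\dots,a_y-1\}$, define the position
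  $x(y,\rho,\sigma)\in\Z^Y$ by
  \[
    x(y,\rho,\sigma)_z\be
    \begin{cases}
      a_z\,S_{m(y,z)}(z) & \text{if }z\neq y,\\
      a_y\,S_1(y)+\sigma & \text{if }z=y.
    \end{cases}
  \]
  Draw $\rho\in\band^L$ and $\theta\in[0,1)$ uniformly and independently, and let
  $X_i(y)\be x(y,\rho,\lfloor\theta a_y\rfloor)$ for all~$y$. The bound on the
  support follows from~(F3).

  \medskip\noindent\emph{Itinerary.}
  Draw independent uniform phases $h_1,\dots,h_L$, and call the following
  procedure at height~$L$. In a call at height~$l$, the values $y[l']$ and
  $\rho_{l'}$ for $l'>l$ are already fixed, so the call belongs to a node of
  height~$l$.
  \begin{itemize}
    \item If $l=0$, output the steps $(y,x(y,\rho,\sigma))$ for
      $\sigma=0,\dots,a_y-1$.
    \item If $l\geq1$, go through the moves of the staircase with phase~$h_l$.
      For a move from~$p$ in direction~$c$, set $\rho_l\be p$ and $y[l]\be c$,
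      and make a call at height~$l-1$.
  \end{itemize}

  \medskip\noindent\emph{Proof of (S1).}
  Consider a call at a node~$v$ of height~$l$, and let
  $\beta\be\sum_{l'>l}\rho_{l'}[y[l']]\,U^{l'-1}$. The coordinates $z\notin v$
  are constant during the call, as they depend only on values fixed before it.
  We show by induction on~$l$ that the steps of the call have three properties:
  \begin{enumerate}
    \item consecutive steps satisfy $x_{n+1}\leq x_n+e_{y_n}$;
    \item the first step satisfies $(x_n)_z\leq a_z\beta$ for all $z\in v$;
    \item the last step satisfies $(x_n+e_{y_n})_z\geq a_z(\beta+U^l)$ for all
      $z\in v$.
  \end{enumerate}
  For $l=0$, this is clear. For $l\geq1$ and $p\in\Z^2$, define
  $F(p)_z\be a_z(\beta+p[z[l]]\,U^{l-1})$ for $z\in v$. Consider the subcall for
  a move from~$p$ to~$p'$ in direction~$c$. On~$v$, its first position is at
  most~$F(p)$, and its last step has $x_n+e_{y_n}\geq F(p')$. For $z$ in
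  child~$c$, this is the induction hypothesis. For $z$ in the other child, we
  have $m(y,z)=l$, so the coordinate equals $F(p)_z=F(p')_z$ throughout.

  Hence property~1 also holds between consecutive subcalls, and properties 2
  and~3 follow from~(F1). At the root, we have $\beta=0$ and $U^L=K$, which
  gives~(S1) for the system~$(Ka,Kb)$.

  \medskip\noindent\emph{Proof of (S2).}
  By~(F2), a given triple $(y,\rho,\sigma)$ is output at most once, and only if
  $h_l\equiv\rho_l[1-y[l]]\pmod B$ for all~$l$. This has probability~$B^{-L}$.
  The rest position $X_i(y)$ uses the pair $(\rho,\sigma)$ with probability
  $|\band|^{-L}/a_y$. By~(F3), the ratio of these two numbers is
  \[
    a_y\Big(\frac{|\band|}{B}\Big)^L\leq
    a_y\,U^L\Big(1+\frac1B\Big)^{3L}=(1+\eta)\,Ka_y.
  \]
  Summing over the pairs $(\rho,\sigma)$ that yield the same position gives~(S2).

  \medskip\noindent\emph{Proof of (S3).}
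  Fix $\rho$, $\theta$, and~$z$. Then $X_i(y)_z$ depends on~$y$ only through
  $m(y,z)$. Suppose that it changes between two consecutive constraints
  $y_n,y_{n+1}$ of another commodity's itinerary. Let $m\geq1$ be the larger of
  the two distinct values $m(y_n,z)$ and $m(y_{n+1},z)$. By~(F3) and $U\geq4$,
  the change has absolute value at most
  \[
    a_z\Big(1+\sum_{l=1}^{m-1}2U\cdot U^{l-1}\Big)\leq4A\,U^{m-1}.
  \]
  Moreover, $y_n$ and $y_{n+1}$ lie in different children of the node~$v$ of
  height~$m$ that contains~$z$. So step~$n$ is the last step of a run in a call
  at~$v$. By~(F1), there are $(B(B+1))^{L-m}\leq(1+1/B)^{L-1}U^{L-m}$ calls
  at~$v$, each with $2(B+1)$ runs. The total change is therefore at most
  \[
    \sum_{m=1}^L2(B+1)\Big(1+\frac1B\Big)^{L-1}U^{L-m}\cdot4A\,U^{m-1}
    =\frac{8LAK}{B}\Big(1+\frac1B\Big)^L=\delta.\qedhere
  \]
\end{proof}

This yields the succinct counterpart of \Cref{th:universal}. For fixed~$k$, $A$
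and~$\eps$, the size is quasi-polynomial in the number of constraints.

\begin{theorem}\label{th:succinct}
  Let $\eps\in(0,1]$, and let $(a,b)$ be a packing system with at most~$2^L$
  constraints, $L\geq1$, and with coefficients in $\{1,\dots,A\}$. There is a
  directed network~$H$ with $2k$ distinct terminals and size
  $(2kAL/\eps)^{O(kL)}$ such that
  $P(a,b)\subseteq P(H)\subseteq(1+\eps)\,P(a,b)$.
\end{theorem}
\begin{proof}
  Repeat constraints until there are exactly~$2^L$. Choose
  $B\be\lceil20k^2AL/\eps\rceil$, and apply \Cref{th:realization} to the schedule
  of \Cref{th:hierarchical}. The resulting network~$H$ has at most
  $2k+2^{L+1}(A(B+1)^{3L})^k=B^{O(kL)}$ vertices, and $P(a,b)\subseteq P(H)$.

  All coefficients are at least~$1$, so $\mu_j\leq b_z$ for all $j$ and~$z$.
  After division by~$K$, the inequality of \Cref{th:realization} shows that every
  $T\in P(H)$ satisfies
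  \[
    \sum_ia_{z,i}T_i
    \leq\Big(1+\frac1B\Big)^{3L}\Big(1+\frac{8k^2AL}{B}\Big)b_z
    \leq \mathrm{e}^{0.15\eps}\,(1+0.4\eps)\,b_z
    \leq(1+\eps)\,b_z.\qedhere
  \]
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
  Let $\eps\in(0,1]$. Every directed or undirected network with $k$~commodities
  and spread~$R$ has a sparsifier of quality~$1+\eps$ and size
  $(2kR/\eps)^{O(k^2\log(2k/\eps))}$. For rational input, it can be computed in
  time polynomial in this bound and the input size.
\end{theorem}
\begin{proof}
  Let $Q$ be the power of two in $[8k/\eps,16k/\eps)$. Apply \Cref{th:net}, and
  then \Cref{th:succinct} with error~$\eps/2$, $L=k\log Q$, and
  $A=Q\lceil R\rceil$. The quality is at most
  $(1+\eps/4)(1+\eps/2)\leq1+\eps$, and the size is as claimed.

  Each of the $Q^k$ values~$b_y$ is the optimum of a multi-commodity flow LP. The
  number of outcomes of a route and the length of a route are both $B^{O(kL)}$,
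  because only $2^LA$ ranges of~$\theta$ have to be distinguished per commodity.
  So all capacities can be computed by enumeration.
\end{proof}

For undirected networks, and for the bidirected networks that model full-duplex
backbones, the capacities do not affect the size at all.

\begin{corollary}\label{th:undirected}
  Let $\eps\in(0,1]$. Every undirected or bidirected network with $k$~commodities
  has a directed sparsifier of quality~$1+\eps$ and size
  $(2k/\eps)^{O(k^3\log(2k/\eps))}$.
\end{corollary}
\begin{proof}
  Let $\gamma\be30k^2/\eps$. Sort the values~$\lambda_i$, and start a new class
  whenever two consecutive values differ by a factor of at least~$\gamma^2$. Each
  class has spread at most~$\gamma^{2k}$. Let $P_1,\dots,P_r$ be the demand
  polytopes of the single classes. Apply \Cref{th:main} with error~$\eps/3$ to
  each class, and let $H$ be the disjoint union of the results. By
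  \Cref{th:scales},
  \[
    P(G)\subseteq\prod_pP_p\subseteq P(H)
    \subseteq\Big(1+\frac\eps3\Big)\prod_pP_p
    \subseteq\Big(1+\frac\eps3\Big)^2P(G)\subseteq(1+\eps)\,P(G).\qedhere
  \]
\end{proof}

Finally, \Cref{th:counting} and \Cref{th:spread} with $r=2$ show that
\Cref{th:main} has the right type of growth in both parameters:

\begin{corollary}\label{th:tight}
  Fix $\eps\in(0,1)$, and let $k\geq2$. Among directed networks with
  $k$~commodities and spread at most~$R$, the worst-case size of a smallest
  sparsifier of quality~$1+\eps$ lies between
  $\max\{2^{\Omega(k)},\Omega(\sqrt R)\}$ and $(kR)^{O(k^2\log k)}$.
\end{corollary}

\section{Conclusion and Open Questions}\label{sec:conclusion}

When all vertices exchange traffic, one matrix captures all routable traffic of
a digraph~\cite{CI25}. When only designated commodities do, we have shown that
every packing polytope with rational coefficients can occur. Nevertheless, any
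network can be imitated up to a factor~$1+\eps$ by a directed network whose size
is singly exponential in the number of commodities and, for a fixed number of
commodities, polynomial in the spread. Neither dependence can be avoided.

Several gaps remain. For bounded spread, the exponent lies between~$k$ and
$k^2$, up to logarithmic factors. Our construction spends independent randomness
on each commodity at each level of the tree, and we do not know whether this is
necessary. For all-pairs sparsifiers of bounded size, the exact quality
threshold between $\lfloor\tau/2\rfloor$ and~$\tau$ is undetermined. Most
interestingly, can singly exponential size at quality~$1+\eps$ be achieved when
the commodities have to keep their shared terminals, or when the sparsifier of
an undirected network has to be undirected itself?

\end{document}
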